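\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\w}{\omega}
\newcommand{\sh}{\sigma}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Inverse limits of $\w$-limit sets, countable or not]
{Inverse limits of postcritical $\w$-limit sets of unimodal maps, countable or not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a locally eventually onto unimodal map $f$ with critical point $c$, let $\I$ be the inverse limit of $f$ on $\w(c)$. Good, Knight and Raines listed the pairs of spaces $(\w(c),\I)$ that occur when $\I$ is countable. We remove the countability hypothesis and list all pairs formed by the scattered part of $\w(c)$ and the scattered part of $\I$. We also locate each pair in the tent family: the closure of the set of slopes that realize it is an interval $[s_0,2]$, where $s_0$ is determined by periodic orbits. The largest value taken by $s_0$ is the golden mean.
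\end{abstract}

\maketitle

\section{Introduction}

Suppose that $f$ is a locally eventually onto (l.e.o.) unimodal map and that $c$ is its critical point. By a theorem of Raines \cite{R}, the inverse limit of $f$ fails to be locally the product of a Cantor set and an open arc exactly on the set
$$\I=\varprojlim\{\w(c),f|_{\w(c)}\}.$$
The points of $\I$ are known as \emph{inhomogeneities} or \emph{folding points}; see \cite{AABC} for a detailed study. The topology of $\I$ is an invariant of the inverse limit space, and one would like to know how far it is governed by the topology of $\w(c)$.

Good, Knight and Raines settled this when $\I$ is countable. A countably infinite compact space is described by the highest limit type $\alpha$ of its points and the number $n$ of points of that type. In \cite{GKR1} they showed that, for the sets in question, $\alpha$ must be a successor ordinal (compare \cite{KP}). Their Correspondence Theorem \cite[Section 4]{GKR2} then lists all possible combinations of these invariants for $\w(c)$ and $\I$. The uncountable case has been approached through examples. The last section of \cite{GKR2} gives a map with $\w(c)\simeq\w^2+1$ for which $\I$ is a Cantor set, and indicates variations; the abstract \cite{GR} also announces that $\I$ is very flexible when $\w(c)$ is countable. Good, Raines and Suabedissen \cite{GRS} showed that the restriction found in \cite{GKR1} can fail for an uncountable $\w(c)$.

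Here we prove a correspondence theorem with no countability assumption on either set. Every compact metric space is the union of a perfect kernel and a countable scattered part. Describing the scattered part takes one more ordinal, which records the limit types that accumulate on the kernel. Thus a pair $(\w(c),\I)$ has up to six invariants, and we find all relations among them.

Several of these relations have no counterpart in the countable case. The top level of $\I$ may be lower than that of $\w(c)$, and it may be forced to lie inside that of $\w(c)$. If $\w(c)$ is a Cantor set together with isolated points, then the scattered part of $\I$ may have any height, but it never has a finite top level. There are also new numerical exceptions: in one family of cases the two top levels cannot both have three points. In addition we determine where in the tent family each pair occurs, which adds to \cite{GKR2} even when $\I$ is countable.

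\medskip

Section \ref{prelims} collects the symbolic dynamics that we need, and Section \ref{types} defines the invariants. The main results are stated in Section \ref{main}. Section \ref{constructions} realizes every listed pair, and Section \ref{restrictions} excludes all others. The final section concerns the way in which the scattered part is attached to the kernel, which our invariants do not record.

\section{Preliminaries}\label{prelims}

A unimodal map is l.e.o.\ if every nondegenerate interval is mapped onto the whole domain by some iterate. After a reflection we may assume that $f$ has its maximum at $c$. The \emph{itinerary} of $x$ is the sequence whose $k$th term, $k\ge0$, is $0$, $*$ or $1$ according as $f^k(x)$ is less than, equal to or greater than $c$. For an l.e.o.\ map, distinct points have distinct itineraries. The \emph{kneading sequence} is the itinerary of $f(c)$. By a \emph{cycle} we mean a periodic orbit that does not contain $c$.

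A \emph{subshift} is a nonempty closed set $Y$ of bi-infinite sequences over a finite alphabet with $\sh(Y)=Y$, where $(\sh y)_i=y_{i+1}$. Write $\pi y=y_0y_1\dots$, and call the sequences $\pi\sh^ty$, $t\in\Z$, the \emph{tails} of $y$. The shift maps $X=\pi Y$ onto itself, and its inverse limit on $X$ is homeomorphic to $Y$. We use $\pi$ to identify the periodic points of $Y$ with those of $X$.

We call $Y$ and $X$ \emph{chain transitive} if, for every $N$, any two words of length $N$ occurring in $Y$ are the beginning and the end of a word all of whose subwords of length $N$ occur in $Y$. A clopen set depends on finitely many coordinates, so in this case
\begin{equation}\label{trap}
\text{no nonempty proper clopen subset $G$ of $X$ or of $Y$ has $\sh(G)\subseteq G$.}
\end{equation}

\begin{lemma}\label{coding}
Let $f$ be unimodal and l.e.o., with $\w(c)$ infinite. If $c\in\w(c)$, then $\w(c)$ is perfect. Otherwise the itinerary map conjugates $f|_{\w(c)}$ to the shift on $X=\pi Y$, where $Y\subseteq\{0,1\}^\Z$ is a chain transitive subshift and $0^\infty\notin X$. In that case $\I\simeq Y$.
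\end{lemma}

\begin{proof}
If $c\in\w(c)$, the orbit of $c$ lies in $\w(c)$. It would visit an isolated point of $\w(c)$ twice, and so be finite. If $c\notin\w(c)$, the itinerary map is continuous and injective on the orbit closure of $f(c)$. It carries $\w(c)$ onto $X=\w(K)$, where $K$ is the kneading sequence. Far enough along $K$, the words of length $N$ are exactly those of $X$, each occurring infinitely often. This gives chain transitivity. If $0^\infty\in X$, then $K$ contains $10^k$ for every $k$. Since $f(c)$ is the largest point of its orbit, this forces $K=10^\infty$, and then $X$ is finite.
\end{proof}

Let $\prec$ be the parity-lexicographic order: two sequences are compared at their first difference using $0<*<1$, and the result is reversed if an odd number of $1$s precedes that place. Itineraries are nondecreasing in $x$ for this order. A sequence $K$ is \emph{shift-maximal} if $\sh^kK\preceq K$ for all $k$. It is \emph{primary} if it is not of the form $Wu_1Wu_2\dots$ with $W$ a nonempty word and $u_i\in\{0,1\}$.

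Let $T_s(x)=\min\{sx,s(1-x)\}$ and $c=1/2$. We write $f_s$ for the restriction of $T_s$ to its core $[T_s^2(c),T_s(c)]$, and $K_s$ for its kneading sequence. The following facts are standard; see \cite{BB,CE}. Parts (2) and (3) come from \cite[Theorem II.3.8 and Lemma III.1.6]{CE}.

\begin{theorem}\label{kneading}\hfill
\begin{enumerate}
\item The map $f_s$ is l.e.o.\ for $s\in(\sqrt2,2]$. The sequence $K_s$ is strictly increasing in $s\in[\sqrt2,2]$, and $K_{\sqrt2}=101^\infty$. The critical orbit is finite for only countably many $s$.
\item If $c$ is not periodic under $f_s$, and $z\in\{0,1\}^\N$ begins with $1$ and has $\sh^kz\prec K_s$ for all $k\ge0$, then $z$ is the itinerary of a point under $f_s$.
\item Every shift-maximal primary $K\in\{0,1\}^\N$ with $K\succeq101^\infty$ equals $K_t$ for some $t\in[\sqrt2,2]$.
\end{enumerate}
\end{theorem}

We also use two results on shifts of finite type.

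\begin{theorem}[\cite{BGKR}]\label{ict}
If $Y$ is a chain transitive subshift of a shift of finite type $\Sigma$, then $\pi Y=\w(z)$ for some $z\in\pi\Sigma$.
\end{theorem}

\begin{theorem}[Krieger \cite{Kr}; see {\cite[Section 10.1]{LM}}]\label{krieger}
Let $\Sigma$ be a mixing shift of finite type and let $Y$ be a subshift of strictly smaller entropy. If, for every $k$, $Y$ has no more points of least period $k$ than $\Sigma$ has, then $Y$ is conjugate to a subshift of $\Sigma$.
\end{theorem}

\section{Compact Metric Spaces and Their Types}\label{types}

Let $Z$ be a nonempty compact metric space and let $Z^{(\gamma)}$ be its iterated Cantor--Bendixson derivatives. They stabilize at the \emph{perfect kernel} $\ker Z$, which is empty exactly when $Z$ is countable. The \emph{scattered part} of $Z$ is $Z\setminus\ker Z$. A point of the \emph{level} $L_\gamma(Z)=Z^{(\gamma)}\setminus Z^{(\gamma+1)}$ has \emph{limit type} $\lt_Z(z)=\gamma$, and a point of the kernel has limit type $\infty$. With the conventions $\infty+1=\infty$ and $\sup\emptyset=0$,
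\begin{equation}\label{rank}
\lt_Z(z)=\min_G\ \sup\{\lt_Z(w)+1:w\in G\setminus\{z\}\},
\end{equation}
where $G$ ranges over the neighborhoods of $z$. Put $\hgt Z=\sup\{\lt_Z(z)+1:z\in Z\}$. For example, $\hgt(\w^\gamma+1)=\gamma+1$.

Let $\lambda=\lambda(Z)$ be the least ordinal for which $Z^{(\lambda)}\setminus\ker Z$ is compact. Equivalently, $L_\gamma(Z)$ accumulates on the kernel if and only if $\gamma<\lambda$. We define the \emph{type} of $Z$ as follows.
\begin{itemize}
\item If $Z^{(\lambda)}=\ker Z$, the type is $(\lambda)$.
\item Otherwise there is a last nonempty level $L_\alpha(Z)$, where $\alpha\ge\lambda$, and it has a finite number $n\ge1$ of points. We call it the \emph{top level}, and the type is $(\lambda,\alpha,n)$.
\end{itemize}
Whenever we write a type, it is understood that its ordinals are countable, that $\lambda\le\alpha$, and that $n\ge1$. Perfect spaces have type $(0)$, and $\w^\alpha\cdot n+1$ has type $(0,\alpha,n)$ for $\alpha\ge1$. These invariants are classical \cite{Ke,P}.

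The type carries the same information as the homeomorphism class of the scattered part. For type $(\lambda)$ with $\lambda\ge1$ the scattered part is the ordinal space $\w^\lambda$, and for type $(\lambda,\alpha,n)$ with $\alpha\ge1$ it is $\w^\alpha\cdot n+\w^\lambda$. To see this, split off a countable compact open neighborhood of $Z^{(\lambda)}\setminus\ker Z$, and apply the classification of countable compacta \cite{MS} to that neighborhood and to the one-point compactification of the rest of the scattered part.

Call a zero-dimensional $Z$ \emph{even} if it is countable, or a Cantor set, or if $\lambda(Z)\ge1$ and every point of the kernel lies in the closure of $L_\gamma(Z)$ for every $\gamma<\lambda(Z)$. Pierce's uniqueness theorem (\cite[Theorem 1.10.1]{P}, restated in \cite[Theorem 4.3]{A}) says that two zero-dimensional compact metric spaces of the same type are homeomorphic if some homeomorphism of their kernels matches the sets $\ker Z\cap\overline{L_\gamma(Z)}$ for all $\gamma$. In particular, \emph{an even space is determined up to homeomorphism by its type}.

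The next lemma is well known.

\begin{lemma}\label{images}
Let $g:Z_1\to Z_2$ be a continuous surjection of compact metric spaces.
\begin{enumerate}
\item For every $\gamma$, $Z_2^{(\gamma)}\subseteq g(Z_1^{(\gamma)})$, with equality if $g$ is finite-to-one.
\item If $Z_1=Z_2=Z$, then a point of $\varprojlim\{Z,g\}$ whose coordinates all lie in $Z^{(\gamma)}$ has limit type at least $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use induction. A point of $Z_2^{(\gamma+1)}$ is a limit of distinct points $g(z_i)$ with $z_i\in Z_1^{(\gamma)}$, and any accumulation point of the $z_i$ is a preimage in $Z_1^{(\gamma+1)}$. At limit stages, intersect nested compact fibers. The reverse inclusion follows inductively because a finite-to-one map sends infinite sets to infinite sets.

For (2), apply (1) to the $k$th projection. This gives a point of limit type at least $\gamma$ that agrees with the given point up to the $k$th coordinate. Now let $k\to\infty$.
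\end{proof}

We shall need a model $D_\mu$ of the even space of type $(\mu)$. Let $D_0=C$ be a Cantor set on the horizontal axis of the plane. For $\mu\ge1$, choose $p_k\in C$ and $\gamma_k<\mu$, $k\ge1$, so that $\{p_k:\gamma_k=\gamma\}$ is dense in $C$ for every $\gamma<\mu$. Form $D_\mu$ by adding to $C$, for each $k$, a copy $C_k$ of $\w^{\gamma_k}+1$ lying at height $1/k$ and within $2/k$ of $p_k$.

\begin{lemma}\label{psi}
For every nonempty zero-dimensional compact metric space $F$ there is a continuous surjection $\psi:D_\mu\to F$ that maps each clopen set onto the union of a clopen set and a finite set. If $\mu=0$, then $\psi$ is open.
\end{lemma}

\begin{proof}
Retract $D_\mu$ onto $C$ by sending $C_k$ to $p_k$. Follow this by a homeomorphism $C\to C\times F$ and the projection to $F$. A clopen set $G$ differs from the preimage of $G\cap C$ under the retraction only within finitely many $C_k$. So it retracts onto the union of $G\cap C$ and a finite set, and the remaining two maps are open.
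\end{proof}

\section{The General Correspondence Theorem}\label{main}

If $\w(c)$ is finite then $\I\simeq\w(c)$, so we consider only infinite $\w(c)$.

\begin{theorem}\label{mainthm}
Let $\tau$ and $\tau'$ be types. There is a unimodal l.e.o.\ map for which $\w(c)$ is infinite and of type $\tau$, and $\I$ is of type $\tau'$, if and only if one of the following holds, where $\alpha$ and $\beta$ denote successor ordinals.
\begin{enumerate}
\item $\tau=(\lambda)$ and $\tau'=(\mu)$, with $\lambda\ge1$ or $\mu=0$.
\item $\tau=(\lambda)$ and $\tau'=(\mu,\beta,m)$, with $\mu\ge1$, and either $\lambda\ge3$, or $\lambda=2$ and $\mu=\beta$.
\item $\tau=(\lambda,\alpha,n)$ and $\tau'=(\mu)$, with either $\alpha\ge2$ or $\lambda=\alpha=1\le\mu$.
\item $\tau=(\lambda,\alpha,n)$ and $\tau'=(\mu,\beta,m)$, and the conditions on the ordinals and the integers in one row of Table \ref{table} are satisfied.
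\end{enumerate}
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clll}
\hline
&Ordinals&Integers&Sets\\
\hline
\multicolumn{4}{l}{\emph{With $\lambda=\mu=0$:}}\\
(a)&$\alpha=\beta=1$&$n=m$&$A=B$\\
(b)&$2\le\alpha=\beta$&$n\le m$, $(n,m)\ne(1,2),(2,4)$&$A\subseteq B$\\
(c)&$2=\alpha<\beta$&$\{n,m\}\ne\{1,2\},\{2,4\}$&$A\cap B\ne\emptyset$\\
(d)&$3\le\alpha<\beta$&any&any\\
\hline
\multicolumn{4}{l}{\emph{With $\mu\ge1$:}}\\
(e)&$\lambda=\alpha=1$, $\mu=\beta$&$m\le n$, $(n,m)\ne(2,1),(4,2)$&$B\subseteq A$\\
(f)&$\beta<\alpha$&$(n,m)\ne(1,1),(2,2)$&$A\cap B=\emptyset$\\
(g)&$\lambda=0$, $2=\alpha\le\beta=\mu$&$(n,m)\ne(1,1),(2,2)$&$A\not\subseteq B$\\
(h)&$\lambda=0$, $\alpha=2$, $\mu<\beta$&$n\ge3$, $(n,m)\ne(3,3),(4,2)$&$A\not\subseteq B$, $A\cap B\ne\emptyset$\\
(i)&$\lambda\ge1$, $\alpha=2$, $\mu<\beta$&$\{n,m\}\ne\{1,2\},\{2,4\}$&$A\cap B\ne\emptyset$\\
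(j)&$\lambda\ge1$, $2=\alpha\le\beta=\mu$&any&any\\
(k)&$3\le\alpha\le\beta$&any&any\\
\hline
\end{tabular}
\medskip
\caption{The pairs $\tau=(\lambda,\alpha,n)$, $\tau'=(\mu,\beta,m)$.}\label{table}
\end{table}

Rows (a)--(d) are the Correspondence Theorem of \cite{GKR2}, where our $\alpha$ and $\beta$ are written $\alpha+1$ and $\beta+1$. In all other cases $\I$ is uncountable.

Call the pairs listed in Theorem \ref{mainthm} \emph{admissible}. Say that a map \emph{supports} an admissible pair if it has sets $A$ and $B$, each a finite union of cycles, with $|A|=n$ and $|B|=m$, which in case (4) are related as in the last column of the table. Here $A=\emptyset$ if $\tau=(\lambda)$, and $B=\emptyset$ if $\tau'=(\mu)$. These sets will turn out to be the two top levels.

\begin{theorem}\label{slopes}
Let $(\tau,\tau')$ be admissible, and let $s_0$ be the infimum of the $s\in(\sqrt2,2)$ such that $f_s$ supports it. The set of $s\in(\sqrt2,2)$ for which $\w(c)$ has type $\tau$ and $\I$ has type $\tau'$ has closure $[s_0,2]$. This remains true if we also require that $c$ be non-recurrent and that both spaces be even. Moreover $s_0\le(1+\sqrt5)/2$, with equality for some pairs.
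\end{theorem}

Since even spaces are determined by their types, we obtain a classification of the spaces themselves in that class.

\begin{corollary}\label{evencor}
Let $Z$ and $Z'$ be infinite even spaces. There is a unimodal l.e.o.\ map with $\w(c)\simeq Z$ and $\I\simeq Z'$ if and only if the types of $Z$ and $Z'$ form an admissible pair.
\end{corollary}

Both theorems follow from Theorem \ref{existence}, Lemma \ref{golden} and Theorem \ref{necessity}. The deduction is given at the end of Section \ref{restrictions}.

\section{The Constructions}\label{constructions}

This section is devoted to the following two results.

\begin{theorem}\label{existence}
Let $s\in(\sqrt2,2)$, and suppose that $f_s$ has an infinite critical orbit and supports the admissible pair $(\tau,\tau')$. Then there are $t\le s$ arbitrarily close to $s$ such that, for $f_t$, the point $c$ is non-recurrent and $\w(c)$ and $\I$ are even spaces of types $\tau$ and $\tau'$.
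\end{theorem}

\begin{lemma}\label{golden}
Let $s\in(\sqrt2,2)$. The map $f_s$ has a cycle of length three if and only if $s>(1+\sqrt5)/2$. If this holds and the critical orbit is infinite, then $f_s$ supports every admissible pair.
\end{lemma}

We first build a subshift on a convenient alphabet and then move it into the tent family. The basic device is taken from \cite{GKR1,GKR2}: the lengths of the gaps between markers name the nodes of a tree, and a branch written from right to left is almost invisible in the one-sided shift. We write two branches in the same sequence, one in each direction, and couple them by a continuous map.

Let $\cW$ be a finite nonempty set of nonempty words such that no letter is used twice, either within a word or in different words. Let $\#$ be a further letter. For $U,V\in\cW$, a \emph{link from $U$ to $V$} is a continuous surjection $\phi:E\to F$ of nonempty zero-dimensional compact metric spaces, where $F$ must be a single point if $U\ne V$. A link from $U$ to $U$ is a \emph{loop} at $U$.

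Suppose that a countable, possibly empty, family of links is given. List it as $\phi_j:E_j\to F_j$, with each link appearing for infinitely many $j\in\N$, and regard $E_j$ and $F_j$ as subsets of $\{0,1\}^\N$. Fix an injection $g$ from $\{-,+\}\times\N\times\{0,1\}^{<\N}$ into the positive integers. If link $j$ goes from $U$ to $V$ and $x\in E_j$, put
$$a_i=g(-,j,x|_i),\qquad b_i=g(+,j,\phi_j(x)|_i)\qquad(i\ge0),$$
where $|_i$ denotes the initial segment of length $i$, and define
$$
y_j(x)=\begin{cases}
\dots\#U^{a_2}\#U^{a_1}\#U^{a_0}\,.\,\#U^{b_0}\#U^{b_1}\#U^{b_2}\dots&\text{if }U=V,\\
\dots\#U^{a_2}\#U^{a_1}\#U^{a_0}\,.\,\#V^\infty&\text{if }U\ne V.
\end{cases}
$$
For all $U,V\in\cW$, linked or not, let $e_{UV}=U^{-\infty}.\#V^\infty$. Let $Y$ consist of all shifts of the sequences $y_j(x)$, $e_{UV}$ and $U^\Z$, and let $X=\pi Y$.

\begin{claim}\label{subshift}
$Y$ is a chain transitive subshift of entropy zero, and its periodic points are the shifts of the $U^\Z$. Each $\sh^t\circ y_j$ is a homeomorphism of $E_j$ onto a clopen subset of $Y$.
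\end{claim}

\begin{proof}
Call a word $\#U^k\#$ a \emph{block}. Since $g$ is injective, a block occurring in $y_j(x)$ determines $j$, the side of the origin on which it lies, and all blocks between it and the origin. Hence the points of $Y$ that have a given block in a given position lie in a single set $\sh^ty_j(E_j)$. The map $y_j$ is continuous and injective, and its image is singled out by the position of the block with exponent $a_0$. This proves the last assertion. It also shows that a limit of points of $Y$ belongs to $Y$ if it contains a block. A limit with at most one $\#$ is a shift of some $e_{UV}$ or $U^\Z$. So $Y$ is closed.

Every point of $Y$ contains arbitrarily high powers of words of $\cW$ both far to the left and far to the right. The $e_{UV}$ join any two such powers, so $Y$ is chain transitive. A block occurs at most once in any point, so only the shifts of the $U^\Z$ are recurrent. All invariant measures are therefore carried by these finitely many points, and the entropy is zero by the variational principle.
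\end{proof}

For $U\ne V$ define
\begin{align*}
\eta(U,V)&=\sup\{\hgt E_j:\text{link $j$ goes from $U$ to $V$}\},\\
\eta(U,U)&=\sup\{\hgt E_j:\text{link $j$ starts at $U$}\},\\
\eta(U)&=\sup\{\hgt E_j:\text{link $j$ starts or ends at $U$}\},\\
\xi(U)&=\sup\{\hgt F_j:\text{link $j$ starts at $U$}\}.
\end{align*}

\begin{claim}\label{ranksY}
For all $U,V\in\cW$ and $x\in E_j$,
$$\lt_Y(y_j(x))=\lt_{E_j}(x),\qquad \lt_Y(e_{UV})=\eta(U,V),\qquad \lt_Y(U^\Z)=\eta(U)+1.$$
The shifts of the sets $y_j(\ker E_j)$ have dense union in $\ker Y$.
\end{claim}

\begin{proof}
The first formula follows from Claim \ref{subshift}. A point other than $e_{UV}$ that reads $U.\#V$ at the origin comes from a link counted in $\eta(U,V)$. So $\lt_Y(e_{UV})\le\eta(U,V)$ by \eqref{rank}. Conversely, take such a link and a point $x$ in its domain. If $U\ne V$, then $y_j(x)\to e_{UV}$ as $j$ runs through the indices of this link. If $U=V$, then suitable shifts of $y_j(x)$ converge to $e_{UU}$, because $a_i\to\infty$. This gives the second formula.

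Points near $U^\Z$, other than $U^\Z$ itself, are shifts of some $e_{UV}$ or $e_{VU}$, or come from links that start or end at $U$. Their limit types are at most $\eta(U)$. This value is attained by one of the finitely many $e_{UV}$ and $e_{VU}$, and each of their orbits accumulates on $U^\Z$. This gives the third formula. Finally, one of the suprema is $\infty$ only if one of the $E_j$ involved is uncountable. The same approximations, with $x\in\ker E_j$, then prove the last assertion.
\end{proof}

Let $X_U$ be the set of points of $X$ that use only $\#$ and the letters of $U$. The sets $X_U$ are closed, pairwise disjoint and forward invariant. The next claim covers every point of $X$.

\begin{claim}\label{ranksX}\hfill
\begin{enumerate}
\item Every point outside $\bigcup_UX_U$ is isolated in $X$.
\item Let $r=\pi\sh^ty_j(x)$, where link $j$ is a loop. There is a clopen set $G\ni x$ in $E_j$ such that a clopen neighborhood of $r$ is homeomorphic to $\phi_j(G)$, with $\pi\sh^ty_j(x')$ corresponding to $\phi_j(x')$. Hence $\lt_X(r)\le\lt_{F_j}(\phi_j(x))$. Equality holds if $t\ge0$.
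\item A tail of $e_{UU}$ that contains $\#$ has limit type $\xi(U)$.
\item A tail of $U^\Z$ has limit type $\xi(U)+1$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Such a point contains a letter of some $U$ followed by $\#V$ with $V\ne U$. The only possible continuation is by further copies of $V$.

(2) Take an initial segment $w$ of $r$ that ends with a block lying to the right of the origin of $y_j(x)$. The points of $X$ that begin with $w$ are the $\pi\sh^ty_j(x')$ with $x'$ in a clopen set $G$. Two of them coincide exactly when the values $\phi_j(x')$ do. So this cylinder and $\phi_j(G)$ are the same quotient of the compact space $G$. If $t\ge0$, then $G$ is a union of fibers of $\phi_j$, so $\phi_j(G)$ is clopen in $F_j$.

(3) Write the point as $w\#U^\infty$. Any other point that begins with $w\#U$ has a later $\#$, and so comes from a link starting at $U$. By (1), (2) and \eqref{rank}, the limit type is at most $\xi(U)$. Conversely, let link $j$ start at $U$ and let $x\in E_j$. If the link is a loop, then $w\#U^\infty$ is a limit of points $\pi\sh^ty_j(x)$ with $t\ge0$, and these have limit type $\lt_{F_j}(\phi_j(x))$. If it is not a loop, then $\hgt F_j=1$, and $w\#U^\infty$ is a limit of points $\pi\sh^ty_j(x)$ with $t\to-\infty$. In both cases the limit type is at least $\hgt F_j$.

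(4) The point is a limit of points covered by (3). By (1)--(3), all other nearby points have limit type at most $\xi(U)$.
\end{proof}

A conjugacy between two-sided subshifts need not induce a homeomorphism between their one-sided versions, so we keep track of a little more than the type of $X$. Call $X$ \emph{steady} if it is even and, with $\lambda=\lambda(X)$,
\begin{enumerate}
\item[(S1)] $X^{(\lambda)}\setminus\ker X$ is forward invariant;
\item[(S2)] for each $\gamma<\lambda$, every point of $\ker X$ is a limit of points whose whole forward orbit lies in $L_\gamma(X)$.
\end{enumerate}

\begin{proposition}\label{model}
Let $(\tau,\tau')$ be admissible and supported by sets $A$ and $B$, and let $\ell\ge1$. There is a chain transitive subshift $Y$ of entropy zero such that $Y$ is even of type $\tau'$ and $X=\pi Y$ is steady of type $\tau$. It has one periodic orbit of the same length for each cycle in $A\cup B$, and at most one more, of length $\ell$.
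\end{proposition}

\begin{proof}
Call a type \emph{countable} if it has the form $(0,\cdot,\cdot)$, and \emph{uncountable} otherwise. In an admissible pair, $\tau$ is countable whenever $\tau'$ is. For each cycle in $A\cup B$ take a word of the same length. Let $\cA$ and $\cB$ be the sets of words that correspond to $A$ and $B$. We choose the links in four steps. All maps with domain $D_\mu$ are those of Lemma \ref{psi}, and $\mathrm{pt}$ denotes a one-point space.

\smallskip
\emph{Step 1.} If $\tau'$ is uncountable, choose a word $S\notin\cB$ as follows.
\begin{itemize}
\item If $\tau$ is uncountable, $S$ is a new word of length $\ell$, with a loop $D_\mu\to D_\lambda$.
\item If $\tau$ is countable and $\alpha\ge3$, $S$ is a new word of length $\ell$, with a loop $D_\mu\to\mathrm{pt}$.
\item Otherwise $\lambda=0$ and $\alpha=2$, and we are in case (3) or in row (f), (g) or (h). Take $S\in\cA\setminus\cB$, with a loop $D_\mu\to\mathrm{pt}$.
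\end{itemize}
Let $\cW$ be $\cA\cup\cB$, together with $S$ if it is defined.

\emph{Step 2.} Let $U\in\cA$. If $\tau'$ is countable or $U\in\cB$, add the identity maps of $\w^\gamma+1$, for $\gamma<\alpha-1$, as loops at $U$. Note that $\alpha\le\beta$ in this situation. Otherwise add loops $D_\mu\to\w^\gamma+1$ at $U$, for $\gamma<\alpha-1$, and a link $D_\mu\to\mathrm{pt}$ from $S$ to $U$.

\emph{Step 3.} Suppose that $\cB\ne\emptyset$. If $\mu=\beta$, let $R=S$. If $\mu<\beta$, choose $R\in\cB$, taking $R\in\cA\cap\cB$ if $\alpha=2$; rows (b), (c), (h) and (i) allow this. For each $V\in\cB$ and each $\gamma<\beta-1$, add a link $\w^\gamma+1\to\mathrm{pt}$ from $R$ to $V$.

\emph{Step 4.} If $\tau'=(0)$, add a link $D_0\to\mathrm{pt}$ from $U$ to $V$ for all distinct $U,V\in\cW$.

\smallskip
\emph{The type of $Y$.} We use Claim \ref{ranksY}. No link with domain $D_\mu$ starts or ends in $\cB$. All other links have countable domains of height at most $\beta-1$, and there are no such links if $\cB=\emptyset$. By Step 3, $\eta(V)=\beta-1$ for $V\in\cB$.

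Suppose that $\tau'$ is countable. Then $Y$ is countable. If there is a word $U\in\cA\setminus\cB$, then $\alpha<\beta$ and $\eta(U)=\alpha-1$. So the top level of $Y$ consists of the $m$ periodic points given by $\cB$, and $Y$ has type $(0,\beta,m)$.

Suppose that $\tau'$ is uncountable. By Steps 1 and 2, $\eta(U)=\infty$ for every $U\notin\cB$. Since $D_\mu$ is even, every point of $\ker Y$ is in the closure of $L_\gamma(Y)$ for every $\gamma<\mu$. If $\cB=\emptyset$, a point outside the kernel either lies in a clopen copy of $D_\mu$ or is an isolated shift of some $e_{UV}$. Step 4 excludes the latter when $\mu=0$. So $Y$ is even of type $(\mu)$.

If instead $\cB\ne\emptyset$, then $\mu\ge1$ and the last nonempty level is $L_\beta(Y)$, which again consists of the $m$ points given by $\cB$. It remains to see that $Y^{(\mu)}\setminus\ker Y$ is compact. If $\mu=\beta$, it is finite. If $\mu<\beta$, every link with countable domain has both ends in $\cB$. Let $Y_\cB$ be the closed set of points that use only $\#$ and letters of words in $\cB$. It misses the kernel, and every point outside it has limit type $\infty$ or less than $\mu$. Thus $Y^{(\mu)}\setminus\ker Y=Y^{(\mu)}\cap Y_\cB$, which is compact.

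\smallskip
\emph{The type of $X$.} First, $\xi(U)=\alpha-1$ for $U\in\cA$. For $\alpha\ge2$ this holds because, apart from the loops onto the spaces $\w^\gamma+1$ in Step 2, every link starting at $U$ has range $\mathrm{pt}$. For $\alpha=1$ no link starts at $U$.

Next let $U\notin\cA$, and exclude $U=S$ if $\tau$ is uncountable. Then $\xi(U)\le1$. Such a word exists only if $\alpha\ge2$, or $\tau=(\lambda)$ with $\lambda\ge2$. Moreover $\xi(U)=1$ only if $U=S$, or if $U=R$ with $\mu<\beta$ and $\beta\ge2$. In these cases $\alpha\ge3$, or $\tau=(\lambda)$ with $\lambda\ge3$. Hence, by Claim \ref{ranksX}, all points of $X_U$ have limit type less than $\alpha$ when $\tau=(\lambda,\alpha,n)$, and less than $\lambda$ when $\tau=(\lambda)$.

If $\tau$ is countable, it follows that $X$ is countable of type $(0,\alpha,n)$, and it is trivially steady.

Let $\tau$ be uncountable. The only loop at $S$ is $D_\mu\to D_\lambda$, so $\xi(S)=\infty$ and the tails of $e_{SS}$ lie in $\ker X$. By Claim \ref{ranksX}(2) and Lemma \ref{psi}, every other point of $X_S$ has a neighborhood consisting of a copy of a clopen subset of $D_\lambda$ and finitely many isolated points. If $\lambda=0$, then $\tau=\tau'=(0)$ and $\cW=\{S\}$, and these isolated points are absent. So $X$ is a Cantor set, which is steady.

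If $\lambda\ge1$, then $\ker X\subseteq X_S$ and
$$X^{(\lambda)}\setminus\ker X=X^{(\lambda)}\cap\bigcup_{U\ne S}X_U .$$
This set is compact, and it is forward invariant by Lemma \ref{images}(1). It is empty if $\tau=(\lambda)$. Otherwise its points of highest limit type are the $n$ periodic points given by $\cA$, which have limit type $\alpha$.

Finally, fix $\gamma<\lambda$. Consider a point in one of the clopen copies just described that corresponds to a point of $L_\gamma(D_\lambda)$. It has limit type $\gamma$. Its forward images have limit type at least $\gamma$ by Lemma \ref{images}(1), and at most $\gamma$ by Claim \ref{ranksX}(2). Such points accumulate on every kernel point with infinitely many $\#$s, and their forward orbits accumulate on every tail of $e_{SS}$. This proves (S2) and shows that $X$ is even with $\lambda(X)=\lambda$.
\end{proof}

The next three lemmas carry this model into the tent family.

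\begin{lemma}\label{recode}
Let $Y_1$ and $Y_2$ be conjugate subshifts and let $X_i=\pi Y_i$. If $X_1$ is steady, then $X_2$ is even and has the same type as $X_1$.
\end{lemma}

\begin{proof}
The conjugacy and its inverse are sliding block codes. After composition with a high power $\sh^k$ they induce continuous surjections $\theta:X_1\to X_2$ and $\theta':X_2\to X_1$, both of whose composites are $\sh^{2k}$. These maps are finite-to-one. By Lemma \ref{images}, $\theta$ maps each derivative of $X_1$, and its kernel, onto the corresponding subset of $X_2$, and
\begin{equation}\label{sandwich}
\lt_{X_1}(x)\le\lt_{X_2}(\theta x)\le\lt_{X_1}(\sh^{2k}x).
\end{equation}
In particular $X_2$ is countable, or perfect, if $X_1$ is.

Let $\lambda=\lambda(X_1)$ and $Q_i=X_i^{(\lambda)}\setminus\ker X_i$. By (S1) and \eqref{sandwich}, $\theta(Q_1)=Q_2$, so $Q_2$ is compact. By (S2) and \eqref{sandwich}, every point of $\ker X_2$ is in the closure of $L_\gamma(X_2)$ for each $\gamma<\lambda$. So $X_2$ is even and $\lambda(X_2)=\lambda$. If $Q_1=\emptyset$ we are done. Otherwise let $L_\alpha(X_1)$ be the top level. Each of its points has a $\sh$-preimage in it, by Lemma \ref{images}(1), so $\sh$ permutes this finite set. Hence $\theta$ is injective on it. By \eqref{sandwich}, no point of $Q_2$ has limit type above $\alpha$, and $L_\alpha(X_2)=\theta(L_\alpha(X_1))$.
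\end{proof}

\begin{lemma}\label{horseshoe}
Let $f_s$, $s\in(\sqrt2,2)$, have an infinite critical orbit, and let $\Pi$ be a finite union of its cycles. There are an integer $N$ and a mixing shift of finite type $\Sigma\subseteq\{0,1\}^\Z$ of positive entropy such that $\pi\Sigma$ contains the itineraries of the points of $\Pi$, and every word of length $N$ in $\Sigma$ is $\prec K_s|_N$.
\end{lemma}

\begin{proof}
We may assume that $\Pi$ contains the fixed point and the cycle of length two. Let $O$ and $O'$ be distinct cycles in $\Pi$. By the l.e.o.\ property, some point very close to $O$ eventually lands on $O'$. Since $O$ is repelling, this point has a backward orbit that converges to $O$. The resulting full orbit misses $c$ and $f_s(c)$, whose forward orbits are infinite.

Choose one such orbit for each ordered pair $(O,O')$. Let $H$ consist of all shifts of the bi-infinite itineraries of these orbits and of the cycles in $\Pi$. Then $H$ is an infinite chain transitive subshift containing $1^\Z$, and $\pi z\prec K_s$ for every $z\in H$. By compactness there is $N$ such that every word of length $N$ in $H$ is $\prec K_s|_N$. Let $\Sigma$ be the set of sequences all of whose words of length $N$ occur in $H$. It is an irreducible shift of finite type. It is mixing because it has a fixed point, and its entropy is positive because it is infinite.
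\end{proof}

\begin{lemma}\label{tent}
With $s$ and $\Sigma$ as in Lemma \ref{horseshoe}, let $Y\subseteq\Sigma$ be a chain transitive subshift. There are $t\le s$ arbitrarily close to $s$ such that $c$ is non-recurrent under $f_t$ and the set of itineraries of $\w(c)$ is $\pi Y$.
\end{lemma}

\begin{proof}
Fix $s'\in(\sqrt2,s)$. Increase $N$ so that $N\ge2$ and $K_{s'}|_N\prec K_s|_N$. By Theorem \ref{ict}, there is $z\in\pi\Sigma$ with $\w(z)=\pi Y$. Since $\Sigma$ is an irreducible shift of finite type containing $1^\Z$, we may assume that $z$ begins with $1^{2N}$. By Theorem \ref{kneading}(2), $z$ is the itinerary of a point $x$ under $f_s$.

Let $J$ be a nondegenerate interval with right endpoint $f_s(c)$ on which all itineraries begin with $K_s|_N$. The orbit of $x$ lies to the left of $J$. By the l.e.o.\ property some point of $J$ eventually lands on $x$. Let $v$ be the largest point of its orbit. Then $v\in J$, and $v$ eventually lands on $x$. The orbit of $v$ misses $c$, since otherwise $v=f_s(c)$ and $c$ would be periodic. So the itinerary $K$ of $v$ is a shift-maximal sequence of $0$s and $1$s that begins with $K_s|_N$ and ends with $z$, and
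$$101^\infty\prec K_{s'}\prec K\preceq K_s.$$

Suppose that $K=Wu_1Wu_2\dots$ with $W$ nonempty. Then $W$ occurs in $z$ while $K_s|_N$ does not, so $|W|<N$. It follows that $W$ occurs inside $1^{2N}$. As $K$ begins with $10$, we get $W=1$. But every sequence $1u_11u_2\dots$ is $\preceq101^\infty$, a contradiction. So $K$ is primary, and Theorem \ref{kneading} gives $t\in(s',s]$ with $K_t=K$.

The word $K|_N$ occurs only finitely often in $K$, so $c$ is non-recurrent under $f_t$. As in Lemma \ref{coding}, the itineraries of $\w(c)$ form the set $\w(K)=\w(z)=\pi Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $A$ and $B$ be supporting sets, and apply Lemma \ref{horseshoe} to $\Pi=A\cup B$. Choose $\ell>|\Pi|$ such that $\Sigma$ has an orbit of length $\ell$. Let $Y_1$ be given by Proposition \ref{model}. By Theorem \ref{krieger}, it is conjugate to a subshift $Y_2\subseteq\Sigma$, which is again chain transitive and is even of type $\tau'$. By Lemma \ref{recode}, $\pi Y_2$ is even of type $\tau$. Now apply Lemma \ref{tent} to $Y_2$.
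\end{proof}

\begin{proof}[Proof of Lemma \ref{golden}]
A cycle of length three contains a point with itinerary $(011)^\infty$ or $(001)^\infty$. Solving the linear equations gives $s/(s^2+s+1)$ and $s/(s^3+1)$ respectively. Each of these points has the required itinerary exactly when $s^2>s+1$.

Assume this, and let the critical orbit be infinite. A sequence that does not contain $00$ is $\preceq(101)^\infty\prec K_s$. So Theorem \ref{kneading}(2) gives cycles with itineraries $(01^{k-1})^\infty$ for $k\ge2$ and $(0101^{k-3})^\infty$ for $k\ge5$. Thus $f_s$ has a cycle of every length, and at least two of every length other than $1$, $2$ and $4$.

Consequently there are disjoint unions of cycles of any two sizes other than $(1,1)$ and $(2,2)$; for $(4,4)$ use $4$ and $1+3$. This handles rows (f) and (g). Applied to the smaller set and its complement in the larger, it gives nested sets $A$ and $B$ unless $\{n,m\}$ is $\{1,2\}$ or $\{2,4\}$. This handles rows (a), (b), (c), (e) and (i).

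Only row (h) imposes a further condition. If $m=2$, let $B$ be the cycle of length two, and add a cycle of length $n-2\ne2$ to obtain $A$. If $n=m=5$, let $A$ and $B$ share the cycle of length two and contain different cycles of length three. In the remaining cases let them share the fixed point, add a cycle of length $n-1$ to $A$, and, if $m\ge3$, add a different cycle of length $m-1$ to $B$.
\end{proof}

\section{Restrictions on the Types of $\w(c)$ and $\I$}\label{restrictions}

We now show that the constructions have produced every possible pair.

\begin{theorem}\label{necessity}
Let $f$ be unimodal and l.e.o., with $\w(c)$ infinite. Then the types of $\w(c)$ and $\I$ form an admissible pair, and $f$ supports this pair.
\end{theorem}

In the next four lemmas $Y$ is an arbitrary subshift and $X=\pi Y$. The first is a local form of the restriction in \cite{KP,GKR1}.

\begin{lemma}\label{successor}
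Let $Z$ be $X$ or $Y$. Then $\lt_Z(z)\le\lt_Z(\sh z)$ for all $z$, and every finite level of $Z$ is a union of periodic orbits. The limit type of a periodic point is $0$, $\infty$ or a successor.
\end{lemma}

\begin{proof}
By Lemma \ref{images}, $\sh(Z^{(\gamma)})=Z^{(\gamma)}$ for all $\gamma$. This gives the inequality, and shows that every point has a preimage of the same limit type. So $\sh$ permutes any finite level.

Let $O$ be a periodic orbit whose points have limit type $\delta$, with $0<\delta<\infty$. Choose $N\ge|O|$ so that any point outside $O$ that agrees with a point of $O$ on the coordinates $|i|\le N$ has limit type less than $\delta$. Let $G$ be the set of points that agree with some $q\in O$ on $|i|\le N$, but do not agree with $q$ on $|i|\le N+1$. Then $G$ is compact and misses $O$, so the limit types of its points have a maximum $\delta'<\delta$. Any $z\notin O$ close enough to $O$ can be shifted into $G$, by moving a disagreement nearest the origin to position $\pm(N+1)$. When $Z=X$ this is a forward shift. Hence $\lt_Z(z)\le\delta'$, and $\delta=\delta'+1$ by \eqref{rank}.
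\end{proof}

Say that $y$ is \emph{left asymptotic} to $p$ if $y_i=p_i$ for all sufficiently negative $i$.

\begin{lemma}\label{asymptotic}
Let $\Pi$ be a finite union of periodic orbits. If all cluster points of the sequence $(\pi\sh^{-k}y)_{k\ge0}$ lie in $\Pi$, then $y$ is left asymptotic to a point of $\Pi$.
\end{lemma}

\begin{proof}
Choose $N$ so that the points of $\Pi$ are distinguished by their first $N$ symbols. For large $k$, the point $\pi\sh^{-k}y$ shares its first $N+1$ symbols with a unique $q_k\in\Pi$. Then $\sh q_{k+1}=q_k$, and the lemma follows.
\end{proof}

The following lemma is the source of the restrictions at low limit types. The idea of shifting a sequence of approximations to the place where they leave a periodic orbit comes from \cite[Section 6]{GKR2}.

\begin{lemma}\label{key}
Let $p$ be periodic with $\lt_X(p)=1$, and let $\gamma\ge1$ be a countable ordinal. Suppose that some non-periodic $y\in Y^{(\gamma)}$ is left asymptotic to $p$. Then there are $z\in Y^{(\gamma)}$ and a shift $q$ of $p$ such that $z_0\ne q_0$, $z_i=q_i$ for all $i>0$, and $\pi\sh^{-k}z\in X^{(1)}$ for all $k\ge0$.
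\end{lemma}

\begin{proof}
All points of $X\setminus\{\pi p\}$ close enough to $\pi p$ are isolated. So, after shifting $y$ backwards by a large multiple of the period, we may assume that $y_i=p_i$ for all $i<0$ and that $\pi y\ne\pi p$ is isolated in $X$.

Choose a nondecreasing sequence of ordinals $\gamma_j$ with $\sup_j(\gamma_j+1)=\gamma$, and points $y^j\in Y^{(\gamma_j)}\setminus\{y\}$ that converge to $y$. For large $j$ we have $\pi y^j=\pi y$. So $y^j$ and $y$ have a last disagreement, at a position $-n_j$, and $n_j\to\infty$. Pass to a subsequence along which $\sh^{-n_j}p$ is a constant $q$ and $z^j=\sh^{-n_j}y^j$ converges to a point $z$. Then $z_0\ne q_0$ and $z_i=q_i$ for $i>0$.

Since $\pi y\ne\pi p$, each $z^j$ differs from $q$, and hence from $z$, at some positive position. Therefore no $\pi\sh^{-k}z$ with $k\ge0$ is isolated. For the same reason $z\in Y^{(\gamma_j+1)}$ for all $j$, so $z\in Y^{(\gamma)}$.
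\end{proof}

\begin{lemma}\label{isolated}
If $L_1(X)$ is finite, then every non-periodic point of $Y$ that is left asymptotic to a point of $L_1(X)$ is isolated. If $X^{(1)}$ is finite, then every non-periodic point of $Y$ is isolated.
\end{lemma}

\begin{proof}
By Lemma \ref{successor}, $L_1(X)$ consists of periodic points. If the first statement fails, take $z$ and $q$ from Lemma \ref{key} with $\gamma=1$. Then $1\le\lt_X(\pi z)\le\lt_X(\sh\pi z)=1$, so $\pi z$ is periodic. This is impossible, as it differs from $\pi q$ in exactly one place.

Now let $X^{(1)}$ be finite and let $y$ be non-periodic. The sequence $(\pi\sh^{-k}y)_{k\ge0}$ takes no value infinitely often, since such a value would be periodic and would make $y$ periodic. So its cluster points lie in $X^{(1)}=L_1(X)$. Apply Lemma \ref{asymptotic} and the first statement.
\end{proof}

\begin{proposition}\label{rules}
Let $Y$ be chain transitive with $X$ infinite. Let $X$ have type $(\lambda)$ or $(\lambda,\alpha,n)$, and let $Y$ have type $(\mu)$ or $(\mu,\beta,m)$. When they exist, let $A$ and $B$ be the top levels of $X$ and $Y$.
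\begin{enumerate}
\item Every periodic point has $1\le\lt_X(p)\le\lt_Y(p)$. The sets $A$ and $B$ are unions of periodic orbits, and $\alpha$ and $\beta$ are successors.
\item Each of $X$ and $Y$ is countable if and only if its type has the form $(0,\cdot,\cdot)$. If $Y$ is countable, so is $X$. If $X$ is perfect, so is $Y$.
\item If $\alpha=1$, then $Y$ has an isolated point. If also $\lambda=0$, then $Y^{(1)}=A$.
\item If $X$ is countable and $Y$ is not, then some periodic point has $\lt_X(p)\ge2$ and $\lt_Y(p)=\infty$.
\item If $\beta\ge2$ and $\mu<\beta$, then some $p\in B$ has $\lt_X(p)\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Limit type is constant along a periodic orbit, and an orbit of isolated points would contradict \eqref{trap}. The second inequality is Lemma \ref{images}(2). The rest follows from Lemma \ref{successor}.

(2) For a type $(0,\cdot,\cdot)$ the kernel is a proper clopen invariant subset, so it is empty by \eqref{trap}. The converse and the second assertion are clear. The last is Lemma \ref{images}(2).

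(3) Let $p\in A$. Choose points of $Y$ whose projections converge to $\pi p$ and differ from it. Shift the first disagreement with $\pi p$ to the origin and pass to a limit. We obtain a point that agrees with a shift of $p$ for $i<0$ but not for $i=0$. It is not periodic, so it is isolated by Lemma \ref{isolated}. If $\lambda=0$, then $X^{(1)}=A$. By (1), $A$ contains all periodic points and lies in $Y^{(1)}$. By Lemma \ref{isolated}, all other points of $Y$ are isolated.

(4) The set $P=\ker Y$ is an uncountable subshift with no isolated points. Lemma \ref{isolated}, applied to $P$, shows that $(\pi P)^{(1)}$ is infinite. So the points of the top level of the countable compact space $\pi P$ have limit type at least $2$ in $\pi P$, and hence in $X$. They are periodic by Lemma \ref{successor}, and the corresponding periodic points of $Y$ lie in $P$.

(5) Write $\beta=\gamma+1$, so that $\gamma\ge1$ and $\gamma\ge\mu$. Then $Q=Y^{(\gamma)}\setminus\ker Y$ is a subshift, and $Q^{(1)}=B$. The backward orbit of a non-periodic point of $Q$ can cluster only in $B$. So, by Lemma \ref{asymptotic}, every such point is left asymptotic to a point of $B$.

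There is a non-periodic point $y\in Q$. Indeed, take points of $Q\setminus B$ converging to some $p\in B$, shift a disagreement with $p$ that is nearest the origin to the origin, and pass to a limit. The limit agrees with a shift of $p$ on a half-line but not everywhere.

Suppose now that all points of $B$ have limit type $1$ in $X$. Apply Lemma \ref{key} to $y$ to obtain a non-periodic $z\in Y^{(\gamma)}$. Its forward orbit clusters in $B$, so $z$ is not in the closed invariant set $\ker Y$. Thus $z\in Q$, and $z$ is left asymptotic to some $p'\in B$. Then $\pi p'$ is a limit of points $\pi\sh^{-k}z\ne\pi p'$, all of which lie in $X^{(1)}$. So $\lt_X(p')\ge2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
If $c\in\w(c)$, both spaces have type $(0)$, by Lemmas \ref{coding} and \ref{images}(2). Otherwise we may replace them by the spaces $X$ and $Y$ of Lemma \ref{coding}. Below, (1)--(5) refer to Proposition \ref{rules}. The top levels $A$ and $B$ correspond to unions of cycles of $f$, and these will be the supporting sets.

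If the types are $(\lambda)$ and $(\mu)$, then $\lambda=0$ implies $\mu=0$ by (2).

If they are $(\lambda)$ and $(\mu,\beta,m)$, then $\mu\ge1$ by (2). By (1), a point $p\in B$ is not in $\ker X$, so $1\le\lt_X(p)<\lambda$. Thus $\lambda\ge2$, and if $\mu<\beta$ then $\lambda\ge3$ by (5).

If they are $(\lambda,\alpha,n)$ and $(\mu)$, then $Y$ is uncountable. So $\alpha=1$ implies $\lambda=1$ and $\mu\ge1$, by (3).

Let the types be $(\lambda,\alpha,n)$ and $(\mu,\beta,m)$. By (1),
\begin{equation}\label{tops}
\lt_Y(p)\ge\alpha\ \text{ for }p\in A,\qquad 1\le\lt_X(p)\le\alpha\ \text{ for }p\in B.
\end{equation}
Suppose that $\mu=0$. Then both spaces are countable and $\lambda=0$. By \eqref{tops}, $\alpha\le\beta$, and $A\subseteq B$ if $\alpha=\beta$. If $\alpha=1$, then $\beta=1$ and $A=B$ by (3). If $2=\alpha<\beta$, then $A\cap B\ne\emptyset$ by (5). So the conditions on ordinals and sets in one of rows (a)--(d) hold.

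Suppose that $\mu\ge1$. If $\alpha=1$, then $\lambda=1$ by (3), $B\subseteq A$ by \eqref{tops}, and $\mu=\beta$ by (5). This is row (e). If $\beta<\alpha$, then $A\cap B=\emptyset$ by \eqref{tops}, which is row (f). If $2=\alpha\le\beta$, then $\lambda=0$ implies $A\not\subseteq B$ by (4), and $\mu<\beta$ implies $A\cap B\ne\emptyset$ by (5). This gives rows (g)--(j). What remains is row (k).

Finally we derive the conditions on the integers from those on the sets. Since $X\subseteq\{0,1\}^\N\setminus\{0^\infty\}$, there is at most one invariant set of periodic points of size one, and at most one of size two, the latter being a single orbit. So two different such sets cannot have sizes $(1,1)$ or $(2,2)$. By taking complements, nested sets cannot have sizes $\{1,2\}$ or $\{2,4\}$. The same is true of intersecting sets, since the smaller one would be a single orbit. In row (h), $A$ contains at least two orbits, so $n\ge3$. If $n=m=3$ there, then $A\setminus B$ and $B\setminus A$ would be different sets of the same size, one or two, which is impossible.
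\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{slopes}]
Theorem \ref{necessity} gives the necessity in Theorem \ref{mainthm}. Lemma \ref{golden} and Theorem \ref{existence} give the sufficiency.

By Theorem \ref{necessity}, no slope below $s_0$ realizes the pair. Suppose that $f_s$ supports it, and let $s<u<2$, where $f_u$ has an infinite critical orbit. The itineraries in a cycle of $f_s$ are $\preceq K_s\prec K_u$. By Theorem \ref{kneading}(2) they are also the itineraries of a cycle of $f_u$, so $f_u$ supports the pair. Such $u$ are dense in $[s_0,2]$, and Theorem \ref{existence} applies to each of them.

Lemma \ref{golden} gives $s_0\le(1+\sqrt5)/2$. For $\tau=(0,2,4)$ and $\tau'=(1,2,1)$, row (h) forces $A$ to consist of the fixed point and a cycle of length three. So equality holds for this pair.
\end{proof}

\section{Sets of Inhomogeneities That Are Not Even}

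Theorem \ref{mainthm} describes the scattered parts for all unimodal l.e.o.\ maps, and Corollary \ref{evencor} describes the whole spaces when they are even. We do not classify the whole spaces when they are not even. Two observations show that the type is not enough for that purpose. The first is that there is no restriction at all on which spaces appear as clopen pieces of $\I$.

\begin{theorem}
Let $E$ be a nonempty zero-dimensional compact metric space. For a dense set of $s\in(\sqrt2,2)$, the map $f_s$ has $\w(c)\simeq\w^2+1$, while $\I$ has a clopen subset homeomorphic to $E$.
\end{theorem}

\begin{proof}
In Section \ref{constructions}, take a single word $U$ of length one and a single loop $E\to\mathrm{pt}$. By Claim \ref{subshift}, $Y$ contains a clopen copy of $E$, and its only periodic point is a fixed point. Since $\xi(U)=1$, Claim \ref{ranksX} shows that $X$ is countable of type $(0,2,1)$, and hence steady. Every $f_s$ has a fixed point, so the proof of Theorem \ref{existence} applies at every slope with an infinite critical orbit.
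\end{proof}

On the other hand, a space of an allowed type need not occur. Let $Z$ consist of a Cantor set and a sequence of isolated points whose set of accumulation points is a copy of $\w^\w+1$ inside the Cantor set. Then $Z$ has type $(1)$, which Theorem \ref{mainthm} allows for $\I$. If $\I\simeq Z$, then $\I$ is not perfect, so it can be identified with a subshift by Lemmas \ref{coding} and \ref{images}(2). The accumulation points of its isolated points would form a subshift homeomorphic to $\w^\w+1$. That subshift would have a fixed point of limit type $\w$, contrary to Lemma \ref{successor}.

\end{document}
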